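\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\des{\mathsf{des}}
\def\maj{\mathsf{maj}}
\def\exc{\mathsf{exc}}
\def\den{\mathsf{den}}
\def\st{\mathsf{st}}
\def\inv{\mathsf{inv}}
\def\imv{\mathsf{imv}}
\def\Des{\mathsf{Des}}
\def\Exc{\mathsf{Exc}}
\def\Nexc{\mathsf{Nexc}}
\def\SM{\mathfrak{S}_M}
\def\Sn{\mathfrak{S}_n}
\def\Sm{\mathfrak{S}_m}
\def\EE{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\parskip 5pt

\begin{center}
{\Large\bf A classification of $r$-Euler-Mahonian pairs of Denert type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
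Huang and Yan proved that $(g\exc_\ell,g\den_h)$ is $(g+\ell-1)$-Euler-Mahonian for $h=\ell$ and $h=g+\ell$. Liu extended this to all $h\leq g+\ell$, and Huang, Wen and Yan extended it further to multisets with equal multiplicities. We solve the underlying classification problem over an arbitrary multiset. Let $e(w)=\sum_j B(j,w_j)$ for any integer matrix $B$, and let $\st$ count inversions with respect to an order of the alphabet that may change from place to place. We prove that $(e,\st)$ is $r$-Euler-Mahonian if and only if $e$ is equidistributed with the $r$-descent number and undoing any $\st$-inversion lowers $e$ by $0$ or $1$. The second condition is the equality case of the inequality $\Cov(e,\st)\leq\frac m2\Var(e)$, where $m$ is the length of the words. As applications, we determine all parameters and all multisets for which $(g\exc_\ell,g'\den_h)$ is $r$-Euler-Mahonian, and we describe all $r$-Euler-Mahonian pairs $(e,\st)$ over permutations. In particular, for $r\leq n-2$ the only such partners $e$ of $g\den_h$ on $\Sn$ are the statistics $g\exc_\ell$ and one further family.

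\section{Introduction}

Let $M=\{1^{k_1},2^{k_2},\ldots,n^{k_n}\}$ be a multiset of size $m$ in which every $k_v$ is positive, and let $x_1\leq x_2\leq\cdots\leq x_m$ be its elements. Write $\SM$ for the set of rearrangements $w=w_1w_2\cdots w_m$ of $M$. When $M=[n]:=\{1,\ldots,n\}$, this is the symmetric group $\Sn$. For a word $w$, let $\inv(w)$ (resp.\ $\imv(w)$) count the pairs $i<j$ with $w_i>w_j$ (resp.\ $w_i\geq w_j$). For any integer $a$ put $[a]_q=(1-q^a)/(1-q)$, and let
$$
(t;q)_p=\prod_{i=0}^{p-1}(1-tq^i),\qquad [p]_q!=\prod_{i=1}^p[i]_q,\qquad K=\prod_{v=1}^n[k_v]_q!.
$$
We write $\chi(P)$ for $1$ or $0$ according as the statement $P$ is true or false.

Fix $r\geq1$ and let $r\Des(w)=\{i\mid w_i\geq w_{i+1}+r\}$. Rawlings \cite{Raw,Raw2} defined the {\em $r$-descent number} $r\des(w)=|r\Des(w)|$ and the {\em $r$-major index}
$$
r\maj(w)=\sum_{i\in r\Des(w)}i+|\{(i,j)\mid i<j,\ w_j<w_i<w_j+r\}|.
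$$
For $r=1$ these are MacMahon's statistics $\des$ and $\maj$ \cite{Mac}. A statistic is {\em $r$-Eulerian} over $\SM$ if it is equidistributed with $r\des$, and a pair is {\em $r$-Euler-Mahonian} over $\SM$ if it is equidistributed with $(r\des,r\maj)$.

The following statistics were defined by Liu \cite{Liu1} for permutations and by Huang, Wen and Yan \cite{HWY} for multisets. Let $g,\ell,h\geq1$. The {\em $g$-gap $\ell$-level excedance number} is
$$
g\exc_\ell(w)=|\{i\mid w_i\geq x_i+g,\ x_i\geq\ell\}|.
$$
Let $E=\{i\mid w_i\geq x_i+g,\ w_i\geq h\}$, and let $\Exc(w)$ and $\Nexc(w)$ be the subwords of $w$ on the places in $E$ and outside $E$. The {\em $g$-gap $h$-level Denert's statistic} is
\begin{equation}\label{eq:gden}
g\den_h(w)=\sum_{i\in E}(i+\beta_i)+\imv(\Exc(w))+\inv(\Nexc(w)),
\end{equation}
where $\beta_i=|\{j\mid w_i-g<x_j<w_i\}|$. On $\Sn$ we have $\beta_i=g-1$ for $i\in E$. For example, if $w=341231$, $g=2$ and $h=4$, then $E=\{2\}$ and $2\den_4(w)=2+2+\inv(31231)=9$. A parameter equal to $1$ is omitted from the notation.

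Denert \cite{Denert} conjectured that $(\exc,\den)$ is $1$-Euler-Mahonian over $\Sn$. This was proved by Foata and Zeilberger \cite{FZ} and extended to multisets by Han \cite{Han}. Liu \cite{Liu1} proved that $(r\exc,r\den)$ is $r$-Euler-Mahonian over $\Sn$. Huang, Lin and Yan extended this to multisets \cite{HLY2} and treated $(\exc_r,\den_r)$ over $\Sn$ \cite{HLY1}. Huang and Yan \cite{HY} then showed that $(g\exc_\ell,g\den_\ell)$ and $(g\exc_\ell,g\den_{g+\ell})$ are $(g+\ell-1)$-Euler-Mahonian over $\Sn$, the first of these being a conjecture from \cite{Liu1}. Their theorem has since been strengthened as follows.

\begin{theorem}[Liu \cite{Liu2} for $\Sn$; Huang--Wen--Yan \cite{HWY}]\label{thm:known}
If $k_1=\cdots=k_n$ and $1\leq h\leq g+\ell$, then $(g\exc_\ell,g\den_h)$ is $(g+\ell-1)$-Euler-Mahonian over $\SM$.
\end{theorem}

Liu \cite{Liu2} reports, on the evidence of small examples, that the conclusion fails for $h>g+\ell$. Huang, Wen and Yan \cite{HWY} identify the distribution for $h\leq g+\ell$ over every multiset with that of a descent-type pair, and observe that it need not be $(g+\ell-1)$-Euler-Mahonian when the multiplicities differ. Our aim is a necessary and sufficient condition, valid over every multiset and for much larger classes of statistics.

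A statistic $e$ on $\SM$ is {\em linear} if
$$
e(w)=\sum_{j=1}^mB(j,w_j)\qquad\text{for some } B:[m]\times[n]\to\mathbb Z.
$$
Suppose that for each place $j$ and each $w\in\SM$ we are given a total order $\prec_{j,w}$ of $[n]$ which depends only on $j$ and on the suffix $w_{j+1}\cdots w_m$. Call $(i,j)$ an {\em $\st$-inversion} of $w$ if $i<j$ and $w_j\prec_{j,w}w_i$, and let $\st(w)$ be the number of such pairs. We say that $\st$ is {\em of Denert type}. Every $g\exc_\ell$ is linear, and every $g\den_h$ is of Denert type (Lemma \ref{lem:cyclic}), as is $\inv$.

Let $w^{ij}$ be obtained from $w$ by exchanging the letters in places $i$ and $j$. The pair $(e,\st)$ is {\em compatible} if
$$
e(w)-e(w^{ij})\in\{0,1\}\qquad\text{for every $w\in\SM$ and every $\st$-inversion $(i,j)$ of $w$.}
$$
Expectations, variances and covariances refer to the uniform distribution on $\SM$. Our main result is the following.

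\begin{theorem}\label{thm:main}
Let $e$ be a linear statistic and $\st$ a statistic of Denert type on $\SM$. Then $\Cov(e,\st)\leq\frac m2\Var(e)$, and the following are equivalent.
\begin{itemize}
\item[\rm(i)] $\Cov(e,\st)=\frac m2\Var(e)$.
\item[\rm(ii)] The pair $(e,\st)$ is compatible.
\item[\rm(iii)] There are integers $s_0,d_1,\ldots,d_m$ such that
$$
\frac{1}{(t;q)_{m+1}}\sum_{w\in\SM}t^{e(w)}q^{\st(w)}=\frac1K\sum_{s\geq s_0}t^s\prod_{i=1}^m[s+d_i]_q.
$$
\end{itemize}
For every $r\geq1$, the pair $(e,\st)$ is $r$-Euler-Mahonian over $\SM$ if and only if it is compatible and $e$ is $r$-Eulerian over $\SM$.
\end{theorem}

Thus, once $e$ is $r$-Eulerian, a single mixed moment decides the whole bivariate equidistribution. Our first application gives the exact range of Theorem \ref{thm:known}. Put
\begin{equation}\label{eq:lambdarho}
\lambda_i=|\{j\mid \ell\leq x_j\leq x_i-g\}|,\qquad \rho_i=|\{j\mid x_j\leq x_i-r\}|\qquad(1\leq i\leq m).
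\end{equation}

\begin{theorem}\label{thm:gap}
Let $g,g',\ell,h,r\geq1$, let $L=\max\{\ell,2\}$, and assume $n\geq g+L$. The pair $(g\exc_\ell,g'\den_h)$ is $r$-Euler-Mahonian over $\SM$ if and only if
\begin{itemize}
\item[\rm(a)] $g'=g$ and $h\leq g+L$, and
\item[\rm(b)] the sequence $(i-\lambda_i)_{i\in[m]}$ is a rearrangement of $(i-\rho_i)_{i\in[m]}$.
\end{itemize}
For $M=[n]$, condition {\rm(b)} means $r=g+\ell-1$. For general $M$ and $r=g+\ell-1$, it holds whenever
\begin{equation}\label{eq:periodic}
k_v=k_{v+\ell-1}\qquad\text{for }1\leq v\leq n-r,
\end{equation}
and if $g=1$ it is equivalent to \eqref{eq:periodic}.
\end{theorem}

The degenerate cases $n<g+L$ are settled in Remark \ref{rem:small}. For $\ell\geq2$, Theorem \ref{thm:gap} proves Liu's observation for every $n\geq g+\ell$ and every multiset. For $\ell=1$ there is exactly one more admissible value, $h=g+2$. On permutations $g\den_{g+2}$ coincides with $g\den$, but on multisets it need not; for instance $\den(3211)=4$ and $\den_3(3211)=3$.

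Over permutations the classification can be made explicit. For a linear statistic with matrix $B$, put
$$
f_j(v)=\sum_{i<j}\bigl(B(i,v)-B(j,v)\bigr).
$$

\begin{theorem}\label{thm:perm}
Let $1\leq r\leq n$, let $e$ be linear and let $\st$ be of Denert type on $\Sn$. Then $(e,\st)$ is $r$-Euler-Mahonian if and only if
\begin{itemize}
\item[\rm(a)] there are $\sigma,\tau\in\Sn$ such that $e(\pi)=r\exc(\sigma\pi\tau)$ for all $\pi\in\Sn$, and
\item[\rm(b)] $f_j(\pi_i)\geq f_j(\pi_j)$ for every $\pi\in\Sn$ and every $\st$-inversion $(i,j)$ of $\pi$.
\end{itemize}
\end{theorem}

So all such pairs arise by choosing $\sigma$ and $\tau$ and then, at each place $j$, sorting the alphabet by $f_j$ with ties broken at will. Finally, we find all linear partners of $g\den_h$. Define
$$
\exc^*_r(\pi)=|\{j>r\mid \pi_j>j\ \text{ or }\ \pi_j=1\}|.
$$

\begin{theorem}\label{thm:partners}
Let $g,h\geq1$ and $1\leq r\leq n-2$, and let $e$ be a linear statistic on $\Sn$. Then $(e,g\den_h)$ is $r$-Euler-Mahonian if and only if one of the following holds.
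\begin{itemize}
\item[\rm(a)] $e=g\exc_\ell$, where $\ell=r-g+1\geq1$, and $h\leq g+\max\{\ell,2\}$.
\item[\rm(b)] $e=\exc^*_r$, where $r\geq2$, and $g=1$ and $h\leq r+2$.
\end{itemize}
\end{theorem}

Table \ref{tab} illustrates case (b) with $n=4$, $r=2$ and $h=4$. For these values $(\exc_2,\den_4)$ is not $2$-Euler-Mahonian, whereas $(\exc_2^*,\den_4)$ is.

\begin{table}[ht]
\centering
\caption{The permutations in $\mathfrak S_4$ on which each pair takes a given value.}\label{tab}
\medskip
\small
\begin{tabular}{|c|l|l|}
\hline
value & $(2\des,2\maj)$ & $(\exc^*_2,\den_4)$\\
\hline
$(0,0)$ & 1234 & 1234\\
$(0,1)$ & 1243, 1324, 2134 & 1324, 2134, 4123\\
$(0,2)$ & 1432, 2143, 3214 & 1423, 3124, 4132\\
$(0,3)$ & 4321 & 1432\\
$(1,2)$ & 3124, 4123 & 2314, 4213\\
$(1,3)$ & 1423, 2314, 3412, 4132, 4213 & 1243, 2413, 3214, 4231, 4312\\
$(1,4)$ & 1342, 2341, 2413, 3421, 4312 & 1342, 2143, 2431, 3412, 4321\\
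$(1,5)$ & 2431, 3241 & 3142, 3421\\
$(2,5)$ & 3142 & 2341\\
$(2,6)$ & 4231 & 3241\\
\hline
\end{tabular}
\end{table}

Products as in Theorem \ref{thm:main}(iii) come from the $q$-rook theory of Garsia and Remmel \cite{GR}. For the pairs $(\exc^b,\den^b)$ defined in Section \ref{sec:prelim}, formula (iii) is, up to conventions, the interpretation of the $q$-hit polynomial due to Dworkin \cite{Dworkin} and Haglund \cite{Haglund}; see also Han \cite{HanThesis,Han}. We claim no novelty for that case. What we add is the covariance inequality, the necessity of compatibility, and its sufficiency for arbitrary matrices and orders. On the descent side, Li and Zheng \cite{LZ} recently classified the joint distributions of a family of graphical descent numbers and major indices by rook equivalence. Our proofs are self-contained but, unlike those in \cite{HY,Liu2,HWY}, they are not bijective.

\section{Rawlings's insertion and Han's cyclic orders}\label{sec:prelim}

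This section puts two known constructions in the form we need. For $\sigma\in\Sm$, write
$$
x_\sigma=x_{\sigma_1}x_{\sigma_2}\cdots x_{\sigma_m}\in\SM,\qquad
\iota(\sigma)=|\{(i,j)\mid i<j,\ x_{\sigma_i}=x_{\sigma_j},\ \sigma_i>\sigma_j\}|.
$$
The copies of different letters are numbered independently, so for each $w\in\SM$ we have
\begin{equation}\label{eq:fibre}
\sum_{\sigma:\,x_\sigma=w}q^{\iota(\sigma)}=K.
\end{equation}

The first lemma follows from the insertion method of Rawlings \cite{Raw,Raw2}; compare \cite[Theorem 1.2]{LZ}.

\begin{lemma}\label{lem:raw}
With $\rho_i$ as in \eqref{eq:lambdarho}, we have
$$
\frac{1}{(t;q)_{m+1}}\sum_{w\in\SM}t^{r\des(w)}q^{r\maj(w)}=\frac1K\sum_{s\geq0}t^s\prod_{i=1}^m[s+i-\rho_i]_q.
$$
\end{lemma}

\begin{proof}
The sequence $\rho$ is weakly increasing and $\rho_i<i$. For $0\leq p\leq m$ and $\sigma\in\mathfrak S_p$, call $i$ a descent if $\sigma_{i+1}\leq\rho_{\sigma_i}$. Let $\des'(\sigma)$ be the number of descents, and let $\maj'(\sigma)$ be their sum plus the number of pairs $i<j$ with $\rho_{\sigma_i}<\sigma_j<\sigma_i$. Put $A_p=\sum_{\sigma\in\mathfrak S_p}t^{\des'(\sigma)}q^{\maj'(\sigma)}$. For $p=m$ we have $\des'(\sigma)=r\des(x_\sigma)$ and $\maj'(\sigma)=r\maj(x_\sigma)+\iota(\sigma)$. By \eqref{eq:fibre}, $A_m$ is $K$ times the sum over $\SM$ in the statement.

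Let $d=p-\rho_p$, and let $\sigma\in\mathfrak S_{p-1}$ have $k$ descents. Mark the $k$ letters $\sigma_{i+1}$ with $i$ a descent, and the $d-1$ letters exceeding $\rho_p$. These two sets are disjoint. Inserting $p$ at the end or just before a marked letter preserves $\des'$, and raises $\maj'$ by the number of marked letters to the right of $p$. These increments are $0,1,\ldots,k+d-1$. Inserting $p$ just before an unmarked letter raises $\des'$ by one, and raises $\maj'$ by the place of $p$ plus the number of marked letters to its right. These increments are $k+d,\ldots,p-1$. Hence $A_p$ is the image of $A_{p-1}$ under the linear map
$$
t^k\longmapsto [k+d]_q\,t^k+q^{k+d}[p-k-d]_q\,t^{k+1}.
$$
The operator $\Delta S(t)=(S(t)-q^dS(qt))/(1-q)$ sends $t^s$ to $[s+d]_qt^s$, and
$$
\Delta\frac{t^k}{(t;q)_p}=\frac{[k+d]_q\,t^k+q^{k+d}[p-k-d]_q\,t^{k+1}}{(t;q)_{p+1}}.
$$
So $A_p/(t;q)_{p+1}=\Delta\bigl(A_{p-1}/(t;q)_p\bigr)$. Since $A_0/(t;q)_1=\sum_{s\geq0}t^s$, the lemma follows by induction.
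\end{proof}

For $0\leq c\leq n$, let $<_c$ be the total order
$$
c+1<_c\cdots<_cn<_c1<_c\cdots<_cc.
$$
For any sequence $a\in[n]^m$, define
$$
\exc^a(w)=|\{j\mid w_j>a_j\}|,\qquad \den^a(w)=|\{(i,j)\mid i<j,\ w_j<_{a_j}w_i\}|.
$$
Then $\exc^a$ is linear and $\den^a$ is of Denert type. The use of these cyclic orders is due to Han \cite{HanThesis,Han}. For permutations, the next lemma is a form of Liu's remark \cite{Liu1} that $g\den_h$ is one of Han's statistics.

\begin{lemma}\label{lem:cyclic}
We have $g\den_h=\den^a$, where $a_j=\min\{n,\max\{x_j+g-1,h-1\}\}$.
\end{lemma}

\begin{proof}
The sequence $a$ is weakly increasing, and the set $E$ in \eqref{eq:gden} is $\{j\mid w_j>a_j\}$. A pair $i<j$ with $j\notin E$ is counted by $\den^a$ exactly when $w_j<w_i\leq a_j$. A pair with $j\in E$ is counted exactly when $w_i>w_j$ or $w_i\leq a_j$.

If $i\notin E$, then $w_i\leq a_j$ for all $j>i$. So the pairs with $i\notin E$ contribute
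\begin{equation}\label{eq:c1}
\inv(\Nexc(w))+|\{(i,j)\mid i<j,\ i\notin E,\ j\in E\}|=\inv(\Nexc(w))+\sum_{j\in E}j-\binom{|E|+1}2.
\end{equation}
If $i\in E$, then $w_i\leq a_j$ forces $j>i$. So the pairs with $i\in E$ contribute
\begin{equation}\label{eq:c2}
\inv(\Exc(w))+\sum_{i\in E}\Bigl(|\{j\in E\mid w_i\leq a_j\}|+|\{j\mid w_j<w_i\leq a_j\}|\Bigr).
\end{equation}
For $i\in E$ and $v=w_i$ we have $h\leq v\leq n$, so $a_j<v$ is equivalent to $x_j\leq v-g$. Therefore
$$
|\{j\mid w_j<v\leq a_j\}|-|\{j\mid a_j<v\leq w_j\}|=|\{j\mid w_j<v\}|-|\{j\mid a_j<v\}|=\beta_i.
$$
The $i$-th summand in \eqref{eq:c2} is thus $\beta_i+|\{j\in E\mid w_i\leq w_j\}|$, and \eqref{eq:c2} equals
$$
\imv(\Exc(w))+\sum_{i\in E}\beta_i+\binom{|E|+1}2.
$$
Adding \eqref{eq:c1} gives \eqref{eq:gden}.
\end{proof}

For the example $w=341231$, $g=2$, $h=4$, we have $a=(3,3,3,4,4,4)$. The places $j=1,\ldots,6$ contribute $0,1,1,2,1,4$ to $\den^a(w)$, for a total of $9$.

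\section{Proof of Theorem \ref{thm:main}}

Throughout this section $e$ is linear with matrix $B$, and $\st$ is of Denert type. Put
$$
D_{ij}(w)=e(w)-e(w^{ij})=B(i,w_i)+B(j,w_j)-B(i,w_j)-B(j,w_i).
$$
We begin with an exact formula for the defect in the inequality. The computation is of the exchangeable-pair kind familiar from \cite{Stein}.

\begin{lemma}\label{lem:defect}
We have
$$
\frac m2\Var(e)-\Cov(e,\st)=\EE\sum_{(i,j)}\frac{D_{ij}(w)\,(D_{ij}(w)-1)}2,
$$
where the sum runs over the $\st$-inversions of $w$.
\end{lemma}

\begin{proof}
Let $\bar e=e-\EE e$. For $i<j$, let $I_{ij}(w)$ be the indicator that $(i,j)$ is an $\st$-inversion of $w$. The involution $w\mapsto w^{ij}$ of $\SM$ changes the sign of $D_{ij}$ and does not change the order $\prec_{j,w}$. In particular,
\begin{equation}\label{eq:flip}
I_{ij}(w)+I_{ij}(w^{ij})=\chi(w_i\neq w_j).
\end{equation}
It follows that
$$
\EE(I_{ij}D_{ij})=\EE\bigl(\bar e(w)(I_{ij}(w)-I_{ij}(w^{ij}))\bigr)=2\,\EE(\bar e\,I_{ij})-\EE\bigl(\bar e\,\chi(w_i\neq w_j)\bigr).
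$$
The number of pairs $i<j$ with $w_i\neq w_j$ is constant on $\SM$. Summing over $i<j$ therefore gives
\begin{equation}\label{eq:first}
\EE\sum_{i<j}I_{ij}D_{ij}=2\Cov(e,\st).
\end{equation}
Since $D_{ij}(w)=0$ when $w_i=w_j$, the same involution gives $\EE(I_{ij}D_{ij}^2)=\frac12\EE(D_{ij}^2)=\EE(\bar e\,D_{ij})$. By linearity,
$$
\sum_{i<j}D_{ij}(w)=m\,e(w)-\sum_{i=1}^m\sum_{j=1}^mB(i,w_j),
$$
and the double sum is constant on $\SM$. Hence $\EE\sum_{i<j}I_{ij}D_{ij}^2=m\Var(e)$. Subtract \eqref{eq:first} and divide by $2$.
\end{proof}

The next lemma reflects the symmetry of the $q$-hit numbers \cite{Haglund}, but we prove it directly.

\begin{lemma}\label{lem:moment}
Condition {\rm(iii)} of Theorem \ref{thm:main} implies condition {\rm(i)}.
\end{lemma}

\begin{proof}
By the $q$-binomial theorem, the coefficient of $t^p$ in $1/(t;q)_{m+1}$ is $\prod_{i=1}^m[p+i]_q/[m]_q!$. So (iii) gives, for all large $s$,
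\begin{equation}\label{eq:worp}
\sum_{w\in\SM}q^{\st(w)}\prod_{i=1}^m[s-e(w)+i]_q=\frac{[m]_q!}{K}\prod_{i=1}^m[s+d_i]_q.
\end{equation}
For $a\geq1$, the logarithmic derivative of $[a]_q$ at $q=1$ is $(a-1)/2$. Put $P_w(s)=\prod_{i=1}^m(s-e(w)+i)$. At $q=1$ both sides of \eqref{eq:worp} equal $\sum_wP_w(s)$, and differentiating there gives
$$
\sum_wP_w(s)\Bigl(\st(w)+\frac m2(s-e(w))+C_1\Bigr)=\Bigl(\frac m2s+C_2\Bigr)\sum_wP_w(s),
$$
where $C_1,C_2$ depend on neither $s$ nor $w$. Thus $\sum_wP_w(s)Y(w)=0$ with $Y=\st-\frac m2e+C_1-C_2$, and this is an identity of polynomials in $s$. Since
$$
P_w(s)=s^m+\Bigl(\binom{m+1}2-m\,e(w)\Bigr)s^{m-1}+\cdots,
$$
its two leading coefficients give $\EE Y=\EE(eY)=0$. Hence $\Cov(e,Y)=0$, which is (i).
\end{proof}

We turn to the implication from (ii) to (iii). A {\em product series of degree $m$} is a series $\sum_{s\geq s_0}t^s\prod_{i=1}^m[s+d_i]_q$ with integers $s_0,d_1,\ldots,d_m$.

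\begin{lemma}\label{lem:rigid}
If two product series of degree $m$ agree at $q=1$, then they are equal, and their parameters $d_i$ agree up to order.
\end{lemma}

\begin{proof}
The polynomials $\prod_i(s+d_i)$ and $\prod_i(s+d_i')$ agree for large $s$, so they have the same roots. If $s_0\leq s<s_0'$, then $\prod_i(s+d_i)=0$, and hence $\prod_i[s+d_i]_q=0$.
\end{proof}

Call $F:[m]\times[m]\to\{0,1\}$ a {\em Ferrers matrix} if $F(j,v)$ is weakly increasing in $v$ for each $j$. No monotonicity in $j$ is required. For $\pi\in\Sm$ put $e_F(\pi)=\sum_jF(j,\pi_j)$, and define
$$
G_F(t,q)=\sum_{s\geq0}t^s\prod_{v=1}^m[s+v-\nu_v]_q,\qquad\text{where } \nu_v=\sum_{j=1}^mF(j,v).
$$
For $m=0$ this is $1/(1-t)$. Let $F_v$ be the Ferrers matrix obtained by deleting the place $m$ and the letter $v$, and renumbering the other letters in increasing order.

\begin{lemma}\label{lem:rec}
Let $m\geq1$, and let $0\leq b\leq m$ be such that $F(m,v)=\chi(v>b)$. Then
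\begin{equation}\label{eq:rec}
(1-tq^m)\,G_F=\sum_{v\leq b}q^{b-v}G_{F_v}+\sum_{v>b}tq^{m+b-v}G_{F_v}.
\end{equation}
Consequently, every $m\times m$ Ferrers matrix satisfies
\begin{equation}\label{eq:q1}
\sum_{\pi\in\Sm}t^{e_F(\pi)}=(1-t)^{m+1}G_F(t,1).
\end{equation}
\end{lemma}

\begin{proof}
Fix $s\geq0$, put $y_u=s+u-\nu_u$, and consider the order $<_b$ on $[m]$. In $F_v$, a letter $u\neq v$ is renumbered $u-\chi(u>v)$, and its sum $\nu_u$ becomes $\nu_u-\chi(u>b)$. Hence the coefficient of $t^s$ in the $v$-th summand of \eqref{eq:rec} is
$$
T_v=\prod_{u<_bv}[y_u]_q\prod_{v<_bu}q[y_u-1]_q,
$$
except that it is $0$ when $s=0$ and $v>b$. As $[y]_q-q[y-1]_q=1$, sums of consecutive $T_v$ in the order $<_b$ telescope. For $s\geq1$ we obtain
$$
\sum_{v=1}^mT_v=\prod_u[y_u]_q-q^m\prod_u[y_u-1]_q,
$$
which is the coefficient of $t^s$ on the left of \eqref{eq:rec}. For $s=0$ we obtain
$$
\sum_{v\leq b}T_v=\prod_u[y_u]_q-q^b\prod_u[z_u]_q,\qquad z_u=y_u-\chi(u\leq b)=u-1-\sum_{j<m}F(j,u).
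$$
Here $z_1\leq0\leq z_m$ and $z_{u+1}\leq z_u+1$, so some $z_u$ is zero. This proves \eqref{eq:rec}. Setting $q=1$ and grouping permutations by their last letter gives \eqref{eq:q1} by induction.
\end{proof}

Identity \eqref{eq:q1} is a classical consequence of the factorization theorem of Goldman, Joichi and White \cite{GJW}. A {\em Ferrers form} of a statistic $e$ on $\Sm$ is a triple $(\kappa,F,\alpha)$, consisting of an integer, a Ferrers matrix and a permutation, such that $e(\pi)=\kappa+e_F(\alpha\pi)$ for all $\pi$. Note that the order $\prec_{m,w}$ does not depend on $w$; we denote it by $\prec_m$.

\begin{lemma}\label{lem:suff}
Let $(e,\st)$ be a compatible pair on $\Sm$.
\begin{itemize}
\item[\rm(a)] The statistic $e$ has a Ferrers form in which $\alpha$ carries $\prec_m$ to the natural order and $F(j,1)=F(m,v)=0$ for all $j$ and $v$.
\item[\rm(b)] For every Ferrers form $(\kappa,F,\alpha)$ of $e$,
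$$
\sum_{\pi\in\Sm}t^{e(\pi)}q^{\st(\pi)}=t^\kappa\,(t;q)_{m+1}\,G_F(t,q).
$$
\end{itemize}
\end{lemma}

\begin{proof}
Rename the letters so that $\prec_m$ is the natural order, and put
$$
F(j,v)=B(j,v)-B(m,v)-B(j,1)+B(m,1).
$$
Then $e-e_F$ is a constant $\kappa$, and $F(j,1)=F(m,v)=0$. Given $j<m$ and $u>v$, choose $\pi$ with $\pi_j=u$ and $\pi_m=v$. Then $(j,m)$ is an $\st$-inversion, so $F(j,u)-F(j,v)=D_{jm}(\pi)\in\{0,1\}$. Thus $F$ is a Ferrers matrix, and (a) is proved.

We prove (b) by induction on $m$, the case $m=0$ being trivial. For each Ferrers form of $e$, the series $t^\kappa G_F$ is a product series, and by \eqref{eq:q1} its value at $q=1$ depends only on $e$. By Lemma \ref{lem:rigid}, the series itself is the same for all forms. So it suffices to treat the form just constructed.

Consider the permutations with $\pi_m=v$, and identify them with $\mathfrak S_{m-1}$ by deleting $v$ and renumbering. On this set $e=\kappa+e_{F_v}$ and $\st=m-v+\st_v$, where $\st_v$ counts the $\st$-inversions $(i,j)$ with $j<m$. The statistic $\st_v$ is of Denert type and is compatible with $e_{F_v}$. By induction,
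$$
\sum_{\pi\in\Sm}t^{e(\pi)}q^{\st(\pi)}=t^\kappa(t;q)_m\sum_{v=1}^mq^{m-v}G_{F_v}.
$$
Now apply \eqref{eq:rec} with $b=m$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
For an integer $D$ we have $D(D-1)\geq0$, with equality only for $D\in\{0,1\}$. So Lemma \ref{lem:defect} gives the inequality and the equivalence of (i) and (ii). By Lemma \ref{lem:moment}, (iii) implies (i).

Assume (ii). We lift the pair to $\Sm$. Let $\tilde e(\sigma)=e(x_\sigma)$, which is linear. At the place $j$ of $\sigma$, order $[m]$ by letting $u$ precede $v$ if $x_u\prec_{j,x_\sigma}x_v$, or if $x_u=x_v$ and $u<v$. This defines a statistic of Denert type, namely $\widetilde{\st}(\sigma)=\st(x_\sigma)+\iota(\sigma)$. Undoing one of the inversions counted by $\iota$ does not change $\tilde e$, so $(\tilde e,\widetilde{\st})$ is compatible. By \eqref{eq:fibre} and Lemma \ref{lem:suff}, any Ferrers form $(\kappa,F,\alpha)$ of $\tilde e$ gives
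\begin{equation}\label{eq:final}
\frac{1}{(t;q)_{m+1}}\sum_{w\in\SM}t^{e(w)}q^{\st(w)}=\frac{t^\kappa G_F(t,q)}K.
\end{equation}
This proves (iii).

If $(e,\st)$ is $r$-Euler-Mahonian, then $e$ is $r$-Eulerian, and (iii) holds by Lemma \ref{lem:raw}; so the pair is compatible. Conversely, suppose that the pair is compatible and $e$ is $r$-Eulerian. Then the product series in (iii) and in Lemma \ref{lem:raw} agree at $q=1$. They are equal by Lemma \ref{lem:rigid}, so the pair is $r$-Euler-Mahonian.
\end{proof}

\section{Proof of Theorem \ref{thm:gap}}

We first decide compatibility for the statistics of Section \ref{sec:prelim}.

\begin{lemma}\label{lem:threshold}
Let $a,b\in[n]^m$. The pair $(\exc^b,\den^a)$ is compatible if and only if, for every $j$,
$$
a_j=b_j\qquad\text{or}\qquad b_1=b_2=\cdots=b_j.
$$
In that case
\begin{equation}\label{eq:threshold}
\frac{1}{(t;q)_{m+1}}\sum_{w\in\SM}t^{\exc^b(w)}q^{\den^a(w)}=\frac1K\sum_{s\geq0}t^s\prod_{i=1}^m\bigl[s+i-|\{j\mid b_j<x_i\}|\bigr]_q.
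\end{equation}
\end{lemma}

\begin{proof}
Fix $i<j$ and put $\phi(v)=\chi(v>b_i)-\chi(v>b_j)$, so that $D_{ij}(w)=\phi(w_i)-\phi(w_j)$. Any two distinct letters occur as $w_i,w_j$ in some word. So the pair of places $(i,j)$ requires exactly that $\phi(u)-\phi(v)\in\{0,1\}$ whenever $v<_{a_j}u$.

If $b_i=b_j$, this is automatic. Otherwise, $\phi$ differs by a constant from the indicator of the cyclic interval $J=\{b_i+1,\ldots,b_j\}$ modulo $n$, which is neither empty nor all of $[n]$. The requirement says that $J$ is a final segment of $<_{a_j}$. This happens if and only if $J$ ends at $a_j$, that is, $a_j=b_j$. The criterion follows. Formula \eqref{eq:threshold} is \eqref{eq:final} with $\kappa=0$ and $F(j,i)=\chi(x_i>b_j)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:gap}]
We have $g\exc_\ell=\exc^b$, where $b_j=n$ if $x_j<\ell$ and $b_j=\min\{n,x_j+g-1\}$ otherwise. If $\ell\geq2$, then $b$ starts with the value $n$ and drops to $g+\ell-1<n$ when $x_j$ reaches $\ell$. If $\ell=1$, then $b$ starts with $g$ and rises to $g+1$ when $x_j$ reaches $2$. In both cases $b_1=\cdots=b_j$ holds exactly when $x_j<L$. By Lemmas \ref{lem:cyclic} and \ref{lem:threshold}, the pair $(g\exc_\ell,g'\den_h)$ is compatible if and only if
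\begin{equation}\label{eq:cond}
\min\{n,\max\{v+g'-1,h-1\}\}=\min\{n,v+g-1\}\qquad\text{for }L\leq v\leq n.
\end{equation}
Clearly (a) implies \eqref{eq:cond}. Conversely, for $v=L$ the right side is $L+g-1<n$, which forces $g'\leq g$ and $h\leq g+L$. For $v=L+1$ the right side is $L+g>h-1$, which forces $g'\geq g$. So compatibility is equivalent to (a).

By Theorem \ref{thm:main}, (a) is therefore necessary. Assume (a). Since $|\{j\mid b_j<x_i\}|=\lambda_i$, comparing \eqref{eq:threshold} with Lemma \ref{lem:raw} and using Lemma \ref{lem:rigid} shows that the pair is $r$-Euler-Mahonian if and only if (b) holds.

For $M=[n]$ we have $i-\lambda_i=\min\{i,g+\ell-1\}$ and $i-\rho_i=\min\{i,r\}$. As $n\geq g+\ell$, condition (b) means $r=g+\ell-1$.

Now let $M$ be arbitrary and $r=g+\ell-1$. If $x_i\leq r$, then $\lambda_i=\rho_i=0$. If $x_i=v>r$, then
$$
\lambda_i=k_\ell+\cdots+k_{v-g},\qquad\rho_i=k_1+\cdots+k_{v-r}.
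$$
So \eqref{eq:periodic} gives $\lambda_i=\rho_i$ for all $i$, and (b) holds. Finally, let $g=1$ and assume (b). Put $W_v=k_{v-\ell+1}+\cdots+k_{v-1}$ for $\ell\leq v\leq n$. After the equal terms with $x_i\leq\ell$ are removed, (b) says that the two families
$$
W_\ell+p\qquad\text{and}\qquad W_v+p\qquad(\ell<v\leq n,\ 1\leq p\leq k_v)
$$
agree as multisets. Comparing their least elements gives $W_v\geq W_\ell$ for all $v$. Comparing their sums then gives $W_v=W_\ell$ for all $v$. Since $W_{v+1}-W_v=k_v-k_{v-\ell+1}$, this is \eqref{eq:periodic}.
\end{proof}

\begin{remark}\label{rem:small}
Two cases are excluded by the assumption $n\geq g+L$. If $n<g+\ell$, then $g\exc_\ell=0$ is compatible with every $g'\den_h$. If $\ell=1$ and $n=g+1$, then \eqref{eq:cond} still describes compatibility, and it reduces to ``$g'\geq g$ or $h\geq g+2$''. In both cases the pair is $r$-Euler-Mahonian if and only if it is compatible and (b) holds, by the same proof.
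\end{remark}

\begin{remark}
For $g\geq2$, condition (b) cannot be replaced by \eqref{eq:periodic}. Take $M=\{1^2,2,3^3,4^2,5^2\}$, $g=\ell=2$ and $r=3$. Then \eqref{eq:periodic} fails, but the two sequences in (b) are
$$
1,2,3,4,5,6,6,7,5,6\qquad\text{and}\qquad1,2,3,4,5,6,5,6,6,7.
$$
Hence $(2\exc_2,2\den_h)$ is $3$-Euler-Mahonian over $\SM$ for $h\leq4$.
\end{remark}

\section{Proofs of Theorems \ref{thm:perm} and \ref{thm:partners}}

The first lemma finds all statistics of Denert type that are compatible with a given $e$. It holds over any multiset.

\begin{lemma}\label{lem:greedy}
A linear statistic $e$ is compatible with some statistic of Denert type if and only if $|D_{ij}(w)|\leq1$ for all $w$ and all $i<j$. In that case, $(e,\st)$ is compatible if and only if $f_j(w_i)\geq f_j(w_j)$ for every $w$ and every $\st$-inversion $(i,j)$ of $w$.
\end{lemma}

\begin{proof}
By \eqref{eq:flip}, compatibility implies $|D_{ij}(w)|\leq1$. Assume this bound. Fix letters $u\neq v$ and put $\delta_i=B(i,u)-B(i,v)$. If $w_i=u$ and $w_j=v$, then $D_{ij}(w)=\delta_i-\delta_j$. So the $\delta_i$ take at most two values, and these are consecutive. For fixed $j$, the numbers $\delta_i-\delta_j$ with $i<j$ therefore all lie in $\{0,1\}$ or all lie in $\{0,-1\}$. Their sum is $f_j(u)-f_j(v)$. Hence they all lie in $\{0,1\}$ if and only if $f_j(u)\geq f_j(v)$.

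This shows that the condition on $f_j$ implies compatibility. The condition can always be met by ordering the alphabet at place $j$ by weakly increasing $f_j$. Conversely, let $(e,\st)$ be compatible, and let $(i,j)$ be an $\st$-inversion of $w$ with $w_i=u$ and $w_j=v$. By permuting the first $j-1$ letters we can move $u$ to any place $i'<j$, and $(i',j)$ is then an $\st$-inversion. So $\delta_{i'}-\delta_j\geq0$ for all $i'<j$, and $f_j(u)\geq f_j(v)$.
\end{proof}

From now on $M=[n]$ and $1\leq r\leq n$. Call $b\in[n]^n$ an {\em $r$-staircase} if, for some $c\in[n]$, it is modulo $n$ a rearrangement of
$$
\underbrace{c,\ldots,c}_{r},\ c-1,\ c-2,\ \ldots,\ c-(n-r).
$$

\begin{lemma}\label{lem:stair}
For $b\in[n]^n$, the following are equivalent.
\begin{itemize}
\item[\rm(1)] $\kappa+\exc^b$ is $r$-Eulerian for some constant $\kappa$.
\item[\rm(2)] $b$ is an $r$-staircase.
\item[\rm(3)] There are $\sigma,\tau\in\Sn$ such that $\exc^b(\pi)-r\exc(\sigma\pi\tau)$ is constant.
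\end{itemize}
\end{lemma}

\begin{proof}
Assume (1), and put $d_v=v-|\{j\mid b_j<v\}|-\kappa$. By \eqref{eq:q1} and Lemmas \ref{lem:raw} and \ref{lem:rigid}, the $d_v$ are a rearrangement of the numbers $\min\{i,r\}$, $i\in[n]$. Let $\mu_v$ be the number of entries of $b$ equal to $v$. With indices modulo $n$,
$$
d_{v+1}-d_v=1-\mu_v\leq1\qquad\text{for all }v.
$$
Choose $c$ with $d_{c+1}=1$. Each of $1,\ldots,r-1$ occurs once and all other terms equal $r$, so the bound on the steps forces $d_{c+i}=\min\{i,r\}$ for $1\leq i\leq n$. Therefore $\mu_{c+i}=0$ for $1\leq i<r$, $\mu_{c+i}=1$ for $r\leq i<n$, and $\mu_c=r$. This is (2).

Assume (2), and define $\sigma\in\Sn$ by $\sigma(v)\equiv v-c\pmod n$. For all $u,v\in[n]$,
$$
\chi(\sigma(v)>\sigma(u))=\chi(v>u)+\chi(v\leq c)-\chi(u\leq c).
$$
So $\exc^b(\pi)$ differs by a constant from $\sum_j\chi(\sigma(\pi_j)>\sigma(b_j))$. By (2), there is $\tau\in\Sn$ with $\sigma(b_{\tau(j)})=\min\{n,j+r-1\}$ for all $j$. The last sum then equals $r\exc(\sigma\pi\tau)$, which gives (3).

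Finally, \eqref{eq:q1} with $F(j,v)=\chi(v\geq j+r)$ and Lemma \ref{lem:raw} show that $r\exc$ is $r$-Eulerian. So (3) implies (1).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:perm}]
Let $(e,\st)$ be $r$-Euler-Mahonian. By Theorem \ref{thm:main} it is compatible, so (b) holds by Lemma \ref{lem:greedy}. By Lemma \ref{lem:suff}(a), we have $e(\pi)=\kappa+\exc^b(\alpha\pi)$ for some $b\in[n]^n$. By Lemma \ref{lem:stair}, $e(\pi)-r\exc(\sigma\alpha\pi\tau)$ is constant for suitable $\sigma,\tau$. Both statistics have minimum $0$, so the constant is $0$ and (a) holds.

Conversely, assume (a) and (b). Then $e$ is $r$-Eulerian. By Lemmas \ref{lem:threshold} and \ref{lem:greedy}, exchanging two letters changes $r\exc$ by at most $1$, and hence the same is true of $e$. By Lemma \ref{lem:greedy} the pair is compatible, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:partners}]
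Write $g\den_h=\den^a$ with $a_j=\min\{n,\max\{j+g-1,h-1\}\}$. The pairs in (a) are $r$-Euler-Mahonian by Theorem \ref{thm:gap}. For (b), consider the $r$-staircase
$$
b^*=(\underbrace{1,\ldots,1}_r,r+1,\ldots,n).
$$
We have $\exc^{b^*}=r-1+\exc^*_r$. Since $\exc^*_r$ has minimum $0$, it is $r$-Eulerian by Lemma \ref{lem:stair}. If $g=1$ and $h\leq r+2$, then $a_j=b^*_j$ for all $j>r$. So the pair is compatible by Lemma \ref{lem:threshold}, and it is $r$-Euler-Mahonian by Theorem \ref{thm:main}.

Conversely, let $(e,\den^a)$ be $r$-Euler-Mahonian, and hence compatible. As $a_n=n$, the order $\prec_n$ is the natural one, and Lemma \ref{lem:suff}(a) gives $e=\kappa+\exc^b$ with $b\in[n]^n$. By Lemma \ref{lem:stair}, $b$ is an $r$-staircase. As $r\leq n-2$, it has the following properties, with values read modulo $n$.
\begin{itemize}
\item[(S1)] The values of $b$ form a cyclic interval with at least three elements, and their greatest multiplicity is $r$.
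\item[(S2)] At most one value is repeated. If $z$ is repeated, then $z-1$ occurs in $b$ and $z+1$ does not.
\end{itemize}
Let $y=b_1$, and let $p$ be the greatest integer with $b_1=\cdots=b_p$. Then $p\leq r\leq n-2$, and $b_j=a_j$ for $j>p$ by Lemma \ref{lem:threshold}. Call $b_{p+1},\ldots,b_n$ the {\em tail}. It increases by steps $0$ or $1$ and ends at $n$. By (S1) it is not constant, so $a_{p+1}<n$.

If $h-1>p+g$, then $a_{p+1}=a_{p+2}=h-1<n$ and $h$ occurs in the tail, contrary to (S2). Therefore
$$
h\leq p+g+1,\qquad\text{and the tail is}\quad p+g,\ p+g+1,\ \ldots,\ n-1,\ \underbrace{n,\ldots,n}_g.
$$
Also by (S2), $y$ is not one of $p+g,\ldots,n-1$. Three cases remain.

\noindent{\bf Case 1:} $y=n$. Then $r=p+g$ and $\exc^b=g\exc_\ell$ with $\ell=p+1\geq2$, and $h\leq g+\ell$.

\noindent{\bf Case 2:} $y<p+g$ and $p=1$. If $g=1$, then $y=1$. If $g\geq2$, then $n$ is repeated, so $y\neq1$ by (S2), and (S1) forces $y=g$. In both cases $r=g$, $\exc^b=g\exc_1$ and $h\leq g+2$.

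\noindent{\bf Case 3:} $y<p+g$ and $p\geq2$. Then $y$ is the repeated value, so $r=p$ and $g=1$. By (S2), $y-1$ occurs modulo $n$ among $p+1,\ldots,n$, which forces $y=1$. Thus $b=b^*$ and $h\leq r+2$.

In each case $e$ differs by a constant from the statistic named in (a) or (b). The constant is $0$, since both statistics have minimum $0$.
\end{proof}

\end{document}
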